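\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Two-loop $\ln(T)$ contributions in QCD at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At one loop, the $\ln(T)$ terms of thermal Green functions are Lorentz
covariant and are fixed by the ultraviolet divergences of the vacuum theory.
We calculate these terms at two loops, for arbitrary timelike momenta, in the
photon self-energy of massless QCD. This also gives the gauge independent
$C_Fn_f$ part of the gluon self-energy. Besides the ultraviolet term, we find
a non-local and non-covariant contribution, which is obtained in closed form
for both polarizations. At zero spatial momentum, the full coefficient is
$-(2\pi^2+5)/3$ times the one suggested by the one-loop rule. A dispersion
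relation connects the new contribution with the temperature independent term
of the spectral function, and explains why it is absent at one loop.
\end{abstract}

\maketitle

The high-temperature expansion of the Green functions of QCD begins with the
hard thermal loops, of order $T^2$ \cite{Weldon82,HTL}, and contains also
terms proportional to $\ln(T)$. Using the forward scattering amplitudes of
thermal particles \cite{Barton,HTL}, Brandt and Frenkel found that the
$\ln(T)$ terms of the one-loop 2 and 3-gluon functions reproduce, in all
covariant gauges, the ultraviolet poles at zero temperature \cite{BF}. The
temperature then enters the logarithm only through $T/M$, where $M$ is the
renormalization scale. They also gave an argument covering all one-loop
$n$-point functions \cite{BFlog}, and the rule was examined further in
\cite{BFcuts}. More recently, the complete one-loop self-energies of order
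$T^0$ have been obtained \cite{Power,Gorda,Ekstedt}, as well as higher terms
of the one-loop expansion \cite{Hasanov}. At two loops, the hard contributions
of order $T^2$ are known \cite{CCS,Gorda,Ekstedt}. The two-loop terms of order
$T^0$, noted as missing in \cite{Ekstedt}, have to our knowledge been
calculated only for static fields (see, for example, \cite{LaineSchroder}).

In this report we determine all the two-loop terms of the form $\ln(T)$ and
$T\ln(T)$ in the self-energy associated with a quark current, for general
timelike momenta. The result, given in Eq.~(\ref{main}), shows that the
one-loop rule fails at this order in a gauge invariant quantity, and provides
the term which must be added to it. We first relate the logarithms to the
spectral function. The two-loop spectral function is known from studies of
dilepton production, in the form of integrals which are evaluated numerically
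\cite{rest,Cleymans,Laine,Jackson}, and so is its logarithmic enhancement at
small masses. What is needed here is its temperature independent term, which
we evaluate analytically. A related low-frequency expansion, for gluonic
correlators at zero spatial momentum, was carried out in \cite{LVZ}. We also
recall that in classical thermal field theory logarithmic divergences first
occur at two loops \cite{Aarts}, although these belong to the terms of order
$T^2$.

Let $\Pi^{\mu\nu}(K)$ be the two-loop part of the retarded correlator of the
current $\bar\psi\gamma^\mu\psi$, per flavor and per color, for massless
quarks at zero chemical potential. It gives the photon self-energy when
multiplied by $e^2N_c\sum_fQ_f^2$. When multiplied by $g^2T_Fn_f$, it gives
the terms of the two-loop gluon self-energy which contain the quark Casimir
invariant $C_F$, for any value of the gauge parameter. In the frame of the
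plasma we write $K=(\omega,{\bf k})$, with $\omega>k=|{\bf k}|$, and we define
\begin{equation}
a=\frac{g^2C_F}{8\pi^2},\qquad
t^{\mu\nu}=K^\mu K^\nu-K^2\eta^{\mu\nu},\qquad
L=\frac{\omega}{2k}\ln\frac{\omega+k}{\omega-k}.
\end{equation}
The spectral function is $\rho={\rm Im}\,\Pi$, with a sign such that its
one-loop vacuum counterpart is $t^{\mu\nu}/12\pi$. At $T=0$ the familiar
correction $3\alpha_sC_F/4\pi$ gives
\begin{equation}\label{vac}
\rho^{\mu\nu}_{\rm vac}=\frac{a}{8\pi}\,t^{\mu\nu},\qquad
\Pi^{\mu\nu}_{\rm vac}=\frac2\pi\,\rho^{\mu\nu}_{\rm vac}
\left[\ln(M)-\frac12\ln(-K^2)+{\rm const}\right].
\end{equation}
The one-loop rule would thus predict a term $-(2/\pi)\rho_{\rm vac}\ln(T)$.

We shall find below that, for large $T$ at fixed $K$,
\begin{equation}\label{rhoexp}
\rho=T\left[\rho_1\ln(T/\omega)+\tilde\rho_1\right]+\rho_0+\cdots ,
\end{equation}
where Lorentz indices are suppressed and the remainder is of order $1/T$ up to
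logarithms. The coefficients are independent of $T$; $\rho_1$ and
$\tilde\rho_1$ are of degree one in $K$, and $\rho_0$ is of degree two.

To see what this implies for $\Pi$, we keep ${\bf k}/\omega$ fixed and let
$\omega$ become complex (see \cite{Meyer} for related dispersion relations).
For ${\rm Im}\,\omega>0$, the vector ${\rm Im}\,K$ lies inside the forward
light cone, so that $\Pi$ is analytic by causality. It also satisfies
$\Pi(-\omega^*)=\Pi(\omega)^*$. At large $\omega$, the operator product
expansion shows that $\Pi-\Pi_{\rm vac}$ is bounded and that
$\rho-\rho_{\rm vac}=O(T^4/\omega^2)$ \cite{CaronHuot}. It follows that
\begin{equation}\label{disp}
\Pi-\Pi_{\rm vac}=\frac{2\omega^2}{\pi}\int_0^\infty
\frac{\dd\omega'}{\omega'}\,
\frac{\rho(\omega')-\rho_{\rm vac}(\omega')}{\omega'^2-\omega^2}
+T^2\sum_{j\ge0}b_j\left(\frac T\omega\right)^{2j}.
\end{equation}
Indeed, the difference between the left-hand side and the integral is real and
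even on the real axis, and so extends to an even function which is analytic
for $\omega\ne0$. It is bounded at infinity and, since retarded functions are
tempered distributions, it has at most a pole at the origin. The sum is
therefore finite. The thermal part does not involve $M$ at this order, so that
the $b_j$ depend only on ${\bf k}/\omega$. The sum contains the hard thermal
loop, but no logarithms.

The range $\omega'>T$ contributes to (\ref{disp}) a term which stays bounded
as $T\to\infty$. For $\omega'<T$ we insert (\ref{rhoexp}), whose remainder
also gives a bounded term. The terms quadratic in $\omega'$ give a logarithmic
integral. In the linear terms the upper limit may be removed, with a bounded
error, and we use
\begin{equation}
\frac{2\omega^2}{\pi}\int_0^\infty
\frac{\omega'^{-\alpha}\,\dd\omega'}{\omega'^2-\omega^2}
=\frac{i\omega\,(-i\omega)^{-\alpha}}{\cos(\pi\alpha/2)}
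\end{equation}
to first order in $\alpha$. After adding (\ref{vac}), the logarithmic terms
which grow with $T$ are
\begin{equation}\label{criterion}
\Pi^{\rm ln}=\frac2\pi\,\rho_{\rm vac}\ln\left(\frac MT\right)
+\left(\frac2\pi\,\rho_0+iT\rho_1\right)\ln\left(\frac{T}{-i\omega}\right).
\end{equation}
Hence the $\ln(T)$ term is given by the ultraviolet divergence if, and only
if, $\rho_0=0$.

This criterion accounts for the behavior of the one-loop self-energies. For
timelike $K$, a two-particle cut involves energies $p_1$ and $p_2$ which lie
between $(\omega-k)/2$ and $(\omega+k)/2$. The temperature enters through the
weight $N(p_1)+N(p_2)$, or through its derivatives when there are double
poles, where $N$ is one of the functions
\begin{equation}
N_B(p)=\frac12\coth\frac{\beta p}{2},\qquad
N_F(p)=\frac12\tanh\frac{\beta p}{2},\qquad \beta=\frac1T .
\end{equation}
Both are odd in $T$, so that $\rho_0$ vanishes at one loop.

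At two loops, $\rho$ is a sum of two and three-particle cuts \cite{Weldon83},
whose infrared and collinear singularities cancel \cite{rest,Cleymans,Laine}.
We work in $4-2\epsilon$ dimensions and use the expansion by regions
\cite{regions}: in each region the integrand is expanded and then integrated
over its whole range, divergent integrals being defined by analytic
continuation.

Consider first the two-particle cuts. They contain the weight
$N_F(p_1)+N_F(p_2)=\omega/4T+O(T^{-3})$, multiplied by a one-loop vertex or
self-energy correction for on-shell quarks of momenta $P_1$ and $P_2$. This
correction is an integral of $N_B$ or $N_F$ times a forward scattering
amplitude, symmetrized under the reversal of the thermal momentum $Q$. Owing
to this symmetry, hard momenta $Q$ give the powers
$T^{2-2\epsilon},T^{-2\epsilon},\dots$, while soft momenta give
$T,T^{-1},\dots$. A contribution to $\rho_0$ could thus come only from the
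term $T/|{\bf Q}|$ of $N_B$. But when the gluon is on shell, the remaining
denominators are powers of $P_1\cdot Q$ and $P_2\cdot Q$, so that the integral
has no scale and vanishes. Down to order $T^0$, the two-particle cuts
therefore give only a term proportional to $T^{1-2\epsilon}$.

The three-particle cuts involve null momenta with $P_1+P_2+P_3=K$, where $P_3$
belongs to the gluon. We let their energies $p_i$ in the plasma frame take
both signs, so as to include the crossed processes, and set
$x_i=2K\cdot P_i/K^2$, with $x_1+x_2+x_3=2$. Apart from a $T$-independent
factor which tends to 1 as $\epsilon\to0$, these cuts give
\begin{equation}\label{cut}
\frac{aK^2}{4\pi}\int\dd x_1\dd x_2\;{\rm sgn}(x_1x_2x_3)\,
\theta(\Delta)\,\Delta^{-\epsilon}\;\overline{\cM^{\mu\nu}\,W},
\qquad \Delta=\prod_{i=1}^3(1-x_i).
\end{equation}
The bar denotes the average over orientations in the rest frame of $K$. The
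statistical factor for the direct process minus its inverse is
\begin{equation}\label{W}
W=\frac{\sinh(\beta\omega/2)}
{4\cosh(\beta p_1/2)\cosh(\beta p_2/2)\sinh(\beta p_3/2)} .
\end{equation}
The Dirac trace is the same as for $\gamma^*\to q\bar qg$ in the vacuum, and
yields
\begin{align}
\cM^{\mu\nu}&=\frac{x_1^2\,\cP^{\mu\nu}(P_1)+x_2^2\,\cP^{\mu\nu}(P_2)
-\epsilon\,x_3^2\,\cP^{\mu\nu}(P_3)}{2(1-x_1)(1-x_2)},\label{M}\\
\cP^{\mu\nu}(v)&=-\eta^{\mu\nu}+\frac{K^\mu v^\nu+K^\nu v^\mu}{v\cdot K}
-\frac{K^2v^\mu v^\nu}{(v\cdot K)^2}.\label{P}
\end{align}
Note that $\cP^{\mu\nu}$ is the tensor which appears in the forward scattering
form of the hard thermal loop.

In the rest frame of $K$ we have $P_i=\frac12x_i\sqrt{K^2}\,(1,{\bf n}_i)$,
and $\cP(P_i)$ is the spatial projector orthogonal to ${\bf n}_i$. If
${\bf e}$ is the unit vector along the velocity of the plasma, then
\begin{equation}\label{energies}
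p_i=\frac{x_i}{2}\,(\omega-k\,{\bf e}\cdot{\bf n}_i).
\end{equation}
The spectral function is transverse, and is determined by the components
$\rho_V=-\eta_{\mu\nu}\rho^{\mu\nu}$ and $\rho_L=e^je^l\rho^{jl}$. It is
convenient to put
\begin{gather}
x_3=y,\qquad x_1=1-y\bar z,\qquad x_2=1-yz,\qquad \bar z=1-z,\nonumber\\
c={\bf e}\cdot{\bf n}_3,\qquad s^2=1-c^2,\qquad E=\tfrac12(\omega-kc),
\end{gather}
so that $\dd x_1\dd x_2\,{\rm sgn}(x_1x_2x_3)=y\,{\rm sgn}(1-y)\,\dd y\,\dd z$
on the support of (\ref{cut}), and $p_3=yE$. Momentum conservation gives
\begin{gather}
x_1\,{\bf e}\cdot{\bf n}_1=(x_1-2z)c+\frac{2\chi}{k},\qquad
x_2\,{\bf e}\cdot{\bf n}_2=(x_2-2\bar z)c-\frac{2\chi}{k},\nonumber\\
\chi=ks\sqrt{z\bar z(1-y)}\,\cos\phi,\label{chi}
\end{gather}
where $\phi$ is the azimuth about ${\bf n}_3$. Using
$x_1^2-(x_1-2z)^2=x_2^2-(x_2-2\bar z)^2=4z\bar z(1-y)$, we obtain from
(\ref{M})
\begin{align}
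\cM_V&=\frac{1}{z\bar z}\left(1-\frac2y+\frac{2}{y^2}\right)-2,\label{MV}\\
\cM_L&=\frac{s^2}{2}\cM_V+\frac{4(1-y)}{y^2}\left(c^2-s^2\cos^2\phi\right)
-\frac{2c\chi}{k}\,\frac{(2-y)(1-2z)}{y^2z\bar z}.\label{ML}
\end{align}
Here and below, terms with an explicit factor $\epsilon$ are omitted. They
cannot affect $\rho_0$ or $\rho_1$ because, as we shall see, the integrals of
order $T^0$ are finite and those of order $T$ have only simple poles. The
contributions to $\rho_0$ will be written as
$(aK^2/4\pi)\,\overline{F_{V,L}}$, where the bar reduces to the average over
$-1\le c\le1$.

According to (\ref{energies}), the ratio $p_i/x_i$ always lies between
$(\omega-k)/2$ and $(\omega+k)/2$. A particle is therefore soft when $x_i$ is
of order 1, and hard when $x_i$ is of order $T/\omega$. Since $\sum x_i=2$,
there are three kinds of regions, in which the number of hard particles is
two, zero or three.

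The regions with two hard particles do not contribute to $\rho_0$. Let $j$ be
the soft particle, and let the other two have the fractions $1-x_j/2\pm w$,
with $|w|$ large. Then the support is $x_j>1$ and the sign factor in
(\ref{cut}) is $-1$, for both signs of $w$. Expanding at fixed $\beta w$, we
get terms of the form $|w|^{-2\epsilon}w^m\beta^nh(\beta w)$, with $m$ and $n$
integers. Since $W$ is even in $\beta$, the function $h$ has parity $(-1)^n$.
The integral over all $w$ vanishes unless $m+n$ is even, and it is then
proportional to $T^{m-n+1-2\epsilon}$, which is an odd power. As $\cM$ grows
at most like $w$ for a soft quark, and is bounded for a soft gluon, the
highest of these powers is $T^{1-2\epsilon}$.

In the region where all particles are soft, $W=\omega/(4yE)+O(T^{-2})$. For
integer $l$, the $z$-integrals are
\begin{equation}\label{zint}
\int_0^1\frac{\dd z}{(z\bar z)^{l+\epsilon}}=B_l,\qquad
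\int_{z\notin[0,1]}\dd z\,\frac{|z\bar z|^{-\epsilon}}{(z\bar z)^l}
=-\frac{B_l}{\cos\pi\epsilon},
\end{equation}
where $B_l=B(1-l-\epsilon,1-l-\epsilon)$ is Euler's beta function. We note
that $B_0\simeq1$, $B_1\simeq-2/\epsilon$ and $B_2=2B_1+O(1)$. A term
$y^m(z\bar z)^{-l}$ in $\cM$ gives $\omega/4E$ times the following sum over
the ranges $0<y<1$, $y<0$ and $y>1$:
\begin{align}
&B_l\left[B(m+1-2\epsilon,1-\epsilon)
+(-1)^mB(m+1-2\epsilon,3\epsilon-m-1)
+\frac{B(1-\epsilon,3\epsilon-m-1)}{\cos\pi\epsilon}\right]\nonumber\\
&\qquad=(-1)^mB_l\,\frac{4\sin^3\pi\epsilon}{\pi}\,
\Gamma(m+1-2\epsilon)\,\Gamma(1-\epsilon)\,\Gamma(3\epsilon-m-1).
\end{align}
The second line follows from the reflection formula and from
$3\sin\pi\epsilon-\sin3\pi\epsilon=4\sin^3\pi\epsilon$. We need $l=0,1$ and
$m=0,-1,-2$. The limit $\epsilon\to0$ vanishes in all cases except $l=1$,
$m=-1$, where it equals $-4\pi^2/3$. Since the last term in (\ref{ML})
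averages to zero, we find
\begin{equation}\label{soft}
F_V^{\rm soft}=\frac{2\pi^2}{3}\frac{\omega}{E},\qquad
F_L^{\rm soft}=\frac{s^2}{2}F_V^{\rm soft}.
\end{equation}

Let us next consider the region where all three particles are hard, and hence
nearly collinear. We use the variables
\begin{equation}
p=yE,\qquad q_1=-\bar zp,\qquad q_2=-zp,\qquad
r=\frac{q_1-q_2}{2},\qquad Y=q_1q_2=\frac{p^2}{4}-r^2 .
\end{equation}
For large $|y|$ the signed measure becomes $-\dd q_1\dd q_2/E^2$, and the
regulator is proportional to $|pq_1q_2|^{-\epsilon}$. The support is the set
$S$ in which exactly one of $p,q_1,q_2$ is negative. This set and its
reflection through the origin together cover the plane. To leading order
$\cM_V$ equals
\begin{equation}
M_0=\frac{p^2}{Y}-2=\frac{q_1}{q_2}+\frac{q_2}{q_1},
\end{equation}
and $\cM_L$ equals $s^2M_0/2$. The leading contribution to $\rho_V$ is
$aK^2/4\pi$ times the average of
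\begin{equation}\label{lead}
-\frac{\beta\omega}{8E^2}\int_S\dd q_1\dd q_2\,
\frac{|pq_1q_2|^{-\epsilon}\,M_0}
{\cosh(\beta q_1/2)\cosh(\beta q_2/2)\sinh(\beta p/2)},
\end{equation}
which is proportional to $T^{1-3\epsilon}$. It has simple poles coming from
the boundaries $p\to0^+$, $q_1\to0^+$ and $q_2\to0^+$. Along these boundaries
one meets the integrals
$\int_{-\infty}^\infty\dd q/\cosh^2(\beta q/2)=4T$ and
$\int_{-\infty}^\infty\dd q\,2q/\sinh\beta q=\pi^2T^2$, so that the pole part
of (\ref{lead}) is
\begin{equation}
-\frac1\epsilon\left(2+\frac{\pi^2}{8}+\frac{\pi^2}{8}\right)
\frac{\omega\,T^{1-3\epsilon}}{E^2}.
\end{equation}
All the other terms of order $T$ in $\rho$ scale like $T^{1-2\epsilon}$. Since
$\rho$ is finite, they must have the opposite pole, and
$(T^{-2\epsilon}-T^{-3\epsilon})/\epsilon\to\ln(T)$. The $V$ and $L$
components of $\cP(P_3)$ being $2$ and $s^2$, we conclude that
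\begin{equation}\label{rho1}
\rho_1^{\mu\nu}=\frac{aK^2}{32\pi}\,(\pi^2+8)\,\omega\;
\overline{E^{-2}\,\cP^{\mu\nu}(P_3)} .
\end{equation}

The term of order $T^0$ comes from the first correction to (\ref{lead}). In
units where $2T=1$, Eqs.~(\ref{W}), (\ref{energies}) and (\ref{chi}) give
\begin{gather}
W=\frac{\sinh\omega}{4\sinh p}\,
f\left(p-\omega,\;r+\frac{kcr}{p}-\chi\right),\nonumber\\
f(p,r)=\frac{1}{\cosh q_1\cosh q_2}=\frac{2}{\cosh p+\cosh2r}.
\end{gather}
The shift $\chi$ is of order $\omega^{1/2}$. Its odd powers vanish when
averaged over $\phi$, while $\chi^2$ averages to $-k^2s^2Y/(2pE)$ to leading
order. The first correction is even under the reflection of $(q_1,q_2)$, so
that the integral over $S$ is one half of that over the plane. Writing
$\int_q$ for $\int\dd q_1\dd q_2\,|pq_1q_2|^{-\epsilon}$ over the plane, we
get
\begin{align}
F_V^{\rm hard}&=-\frac{\omega}{8E^2}\int_q\frac{1}{\sinh p}
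\left\{M_0\left[-\omega\,\partial_p+\frac{kcr}{p}\,\partial_r
-\frac{k^2s^2Y}{4pE}\,\partial_r^2\right]-\frac{2Ep}{Y}\right\}f,
\label{FV}\\
F_L^{\rm hard}&=\frac{s^2}{2}F_V^{\rm hard}
+\frac{\omega}{4E^2}\int_q\frac{1}{p\sinh p}
\left\{E(3c^2-1)+ks^2c\,r\,\partial_r\right\}f .\label{FL}
\end{align}
The last term in (\ref{FL}) arises from the product of the last term in
(\ref{ML}) with $-\chi\,\partial_rf$.

Since $\partial_pf=-\frac12f^2\sinh p$, the first term in (\ref{FV}) involves
the integral of $(q_1/q_2+q_2/q_1)f^2$, which vanishes by parity as
$\epsilon\to0$. In the other terms we integrate by parts in $r$, using
\begin{equation}
\partial_r(rM_0)=\frac{p^2}{2}\left(\frac1{q_1^2}+\frac1{q_2^2}\right)-2,
\qquad \partial_r^2(YM_0)=4 .
\end{equation}
This leads to
\begin{align}
F_V^{\rm hard}&=\frac{\omega}{8E^2}
\left[kc\,(I_3-2I_1)+\frac{k^2s^2}{E}I_1+2EI_2\right],\nonumber\\
F_L^{\rm hard}&=\frac{s^2}{2}F_V^{\rm hard}
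+\frac{\omega I_1}{4E^2}\left[E(3c^2-1)-ks^2c\right],\label{FI}
\end{align}
in terms of the three constants
\begin{equation}\label{Idef}
I_1=\int_q\frac{f}{p\sinh p},\quad
I_2=\int_q\frac{pf}{Y\sinh p},\quad
I_3=\int_q\frac{pf}{2\sinh p}\left(\frac1{q_1^2}+\frac1{q_2^2}\right).
\end{equation}

To evaluate these, we integrate first over $q_1$ at fixed $p$. The integral of
$|q|^{-\epsilon}q^{-m}$ across $q=0$ has no pole at $\epsilon=0$, and tends to
the principal value or finite part. The same applies to the subsequent
$p$-integration, with one exception. Near the origin of the plane the
integrands in (\ref{Idef}) behave like $R(z)/p^2$, which produces the term
$|p|^{-1-3\epsilon}\int\dd z\,|z\bar z|^{-\epsilon}R(z)$. By (\ref{zint}) its
coefficient vanishes at $\epsilon=0$, but the integration across $p=0$
supplies a factor $-2/(3\epsilon)$. For $I_1$ and $I_3$ we have $R=1$ and
$R=\frac12(z\bar z)^{-2}-(z\bar z)^{-1}$. The coefficient is then of order
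$\epsilon^2$, and nothing remains. For $I_2$ we have $R=(z\bar z)^{-1}$, the
coefficient is $B_1(1-1/\cos\pi\epsilon)\simeq\pi^2\epsilon$, and there
remains a contribution $-2\pi^2/3$.

In the iterated integrals we use $f=[\tanh(q_1+p)-\tanh q_1]/\sinh p$, the
relation $p/Y=-1/q_1-1/q_2$ and the symmetry between $q_1$ and $q_2$. The
representation $\tanh q=(2/\pi)\int_0^\infty\dd u\,\sin(2qu/\pi)/\sinh u$
gives
\begin{equation}
{\rm P}\!\int_{-\infty}^\infty\frac{\dd q}{q}\,[\tanh(q+p)-\tanh q]
=-2\Psi(p),\qquad
\Psi(p)=\int_0^\infty\dd u\,\frac{1-\cos(2pu/\pi)}{\sinh u}.
\end{equation}
The corresponding integrals with $1/q$ replaced by $1$ and by $1/q^2$ are $2p$
and $-2\Psi'(p)$. With the help of
$\int_{-\infty}^\infty\dd p\,[1-\cos(2pu/\pi)]/\sinh^2p=2(u\coth u-1)$, we
then obtain
\begin{align}
I_1&={\rm f.p.}\!\int_{-\infty}^\infty\frac{2\,\dd p}{\sinh^2p}=-4,
\nonumber\\
I_2+\frac{2\pi^2}{3}&=4\int_{-\infty}^\infty\frac{\Psi\,\dd p}{\sinh^2p}
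=8\int_0^\infty\dd u\,\frac{u\coth u-1}{\sinh u}=8,\nonumber\\
I_3&=-2\int_{-\infty}^\infty\frac{p\,\Psi'\,\dd p}{\sinh^2p}
=-4\int_0^\infty\dd u\,\frac{u\,(u\coth u)'}{\sinh u}=2-7\zeta(3).
\label{Ival}
\end{align}
The last integrand in the second line is $-(u/\sinh u)'$. In the third line we
used $2u(u\coth u)'/\sinh u=u^2/\sinh u+(u^2\cosh u/\sinh^2u)'$ and
$\int_0^\infty\dd u\,u^2/\sinh u=7\zeta(3)/2$.

Adding (\ref{soft}) and (\ref{FI}), we arrive at
\begin{align}
F_V&=(\pi^2+4)\frac{\omega}{2E}+[10-7\zeta(3)]\frac{\omega kc}{8E^2}
-\frac{\omega k^2s^2}{2E^3},\nonumber\\
F_L&=\frac{s^2}{2}F_V+\frac{\omega}{E^2}\left[ks^2c-E(3c^2-1)\right].
\end{align}
The derivatives with respect to $c$ of $s^2/E^2$, $s^4/E^2$ and $cs^2/E$ have
zero average. Under the average we may therefore replace
\begin{equation}
\frac{ks^2}{E^3}\to\frac{2c}{E^2},\qquad
\frac{ks^4}{E^3}\to\frac{4cs^2}{E^2},\qquad
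\frac{3c^2-1}{E}\to\frac{kcs^2}{2E^2}.
\end{equation}
Then $F_V$ and $F_L$ become $F$ and $s^2F/2$, with the same function $F$, so
that
\begin{equation}\label{rho0}
\rho_0^{\mu\nu}=\frac{aK^2}{8\pi}\,\overline{F\,\cP^{\mu\nu}(P_3)},\qquad
F=(\pi^2+4)\frac{\omega}{2E}+[2-7\zeta(3)]\frac{\omega(\omega-2E)}{8E^2}.
\end{equation}

We now return to the frame of the plasma. Let $v=(1,\hat{\bf v})$ be the null
vector along $P_3$, and let $\langle\cdots\rangle$ denote the average over
$\hat{\bf v}$. Then $E=K^2/(2v\cdot K)$ and
$\overline{h}=\langle h\,K^2/(v\cdot K)^2\rangle$. Inserting (\ref{vac}),
(\ref{rho1}) and (\ref{rho0}) in (\ref{criterion}), we find for the two-loop
logarithmic contributions
\begin{align}
\Pi^{\rm ln}_{\mu\nu}=\frac{g^2C_F}{32\pi^4}\Bigg\{&
t_{\mu\nu}\ln\left(\frac MT\right)
+\left\langle\cP_{\mu\nu}(v)
\left[c_1\frac{\omega K^2}{v\cdot K}+c_2\,\omega^2\right]\right\rangle
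\ln\left(\frac{T}{-i\omega}\right)\nonumber\\
&+\frac{i\pi}{2}(\pi^2+8)\,\omega T\,
\big\langle\cP_{\mu\nu}(v)\big\rangle
\ln\left(\frac{T}{-i\omega}\right)\Bigg\},\label{main}
\end{align}
where
\begin{equation}
c_1=\pi^2+3+\frac72\zeta(3),\qquad c_2=1-\frac72\zeta(3).
\end{equation}
The remaining terms of $\Pi$ are either pure powers of $T$ or stay bounded as
$T\to\infty$. Only the first term in (\ref{main}) is accounted for by the
ultraviolet divergence. The second one is of the same order in $T$, and is
neither local nor Lorentz covariant. After the angular integration, these two
terms contribute to the trace and to the longitudinal component
\begin{align}
\Pi_V:&\quad\frac{g^2C_F}{32\pi^4}
\left[-3K^2+2c_1K^2L+2c_2\,\omega^2\right]\ln(T),\nonumber\\
\Pi_L:&\quad\frac{g^2C_F}{32\pi^4}\,K^2
\left[-1+c_1\frac{\omega^2-K^2L}{k^2}+2c_2\frac{\omega^2(L-1)}{k^2}\right]
\ln(T).\label{comp}
\end{align}
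At ${\bf k}=0$ the first bracket equals $(2\pi^2+5)\omega^2$, whereas the
one-loop rule would give $-3\omega^2$. On the other hand, if the coefficients
in (\ref{comp}) are continued to spacelike momenta, the new terms vanish as
$\omega\to0$. This is consistent with their absence in static calculations.

The trace can be checked in an independent way, through the cancellation of
poles in the real part. The only structures in (\ref{MV}) which contributed to
$\rho_0$ are $1/(yz\bar z)$ and $M_0$. They occur in the scalar sum-integrals
\begin{equation}
\{J_1,J_2\}=(4\pi)^4\;{\sum\!\!\!\!\!\!\!\!\int}_{\;\;P,Q}\;
\frac{\{1,\,(Q+K)^2\}}{P^2Q^2(P-Q)^2(P+K)^2},
\end{equation}
written here for Euclidean momenta, with $P$ and $Q$ fermionic. After
continuation, their three-particle cuts are given by (\ref{cut}), with
$(aK^2/4\pi)\cM$ replaced by $-\pi/(2yz\bar z)$ and by $\pi K^2M_0/2$
respectively. A term $(X/\epsilon)(-i\omega)^{-m\epsilon}$ has the imaginary
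part $m\pi X/2$, and $m=1$ in the collinear region, while $m=4$ in the soft
one. Our results thus imply that these two regions have, at order $T^0$, the
poles
\begin{align}
J_1:&\quad\frac1\epsilon\left[\left(2-\frac{\pi^2}{6}\right)
+\frac{\pi^2}{6}\right]L=\frac{2L}{\epsilon},\nonumber\\
J_2:&\quad\frac1\epsilon\left[\frac72\zeta(3)-1\right](K^2L-\omega^2).
\label{poles}
\end{align}
They must be cancelled by the subtraction of the ultraviolet subdivergences
and by the region of two hard, non-collinear loop momenta. Neither has an
imaginary part at this order, so that neither entered our calculation.

The subtractions are $-J_0/\epsilon$ and $K^2J_0/(2\epsilon)$. Here $J_0$ is
$(4\pi)^2$ times the one-loop scalar self-energy, whose term of order $T^0$ is
$1/\epsilon+2L$ plus a constant. Their non-covariant poles are thus
$-2L/\epsilon$ and $K^2L/\epsilon$. The non-collinear region is obtained by
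expanding in $K$ the forward scattering amplitudes of two thermal particles,
with null momenta $P$ and $Q$. For $J_1$ the term of order $T^0$ is
independent of $K$, so that the first pole in (\ref{poles}) is cancelled by
the subtraction alone. For $J_2$, omitting finite terms and constant multiples
of $K^2$, one finds
\begin{equation}
-(4\pi)^4\int_{P,Q}N_F(p)\left\{[N_F(q)-N_B(q)]
\left(\frac{K^2B^2}{4A^2C^2}+\frac{B^3}{2AC^3}\right)
+[N_F(q)-4N_B(q)]\frac{AB}{2C^3}\right\},
\end{equation}
where $A=P\cdot K$, $B=Q\cdot K$, $C=P\cdot Q$ and
$\int_P=\int\dd^{3-2\epsilon}p/[(2\pi)^{3-2\epsilon}p]$. In the first term the
radial integrals give $14\zeta(3)/(4\pi)^4$, and the angular singularity at
$C=0$ leads to the pole $7\zeta(3)(\omega^2-K^2L)/(2\epsilon)$. In the second
term the radial integrals have a double pole, while the angular average of
$pq\,AB\,pq/C^3$ is $-\epsilon\omega^2/6+O(\epsilon^2)$ plus a multiple of
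$K^2$. This leads to $-\omega^2/\epsilon$. Together with $K^2L/\epsilon$,
these contributions cancel the second pole in (\ref{poles}), for all values of
$k/\omega$. The check also shows that the expansion for hard loop momenta,
which suffices for the one-loop terms of order $T^0$, leaves non-local poles
uncancelled at two loops.

The result (\ref{main}) has a direct consequence for the 3-gluon function. The
two-loop terms containing $C_Fn_f$ are those obtained by treating the gluon
exchanged across the quark loop as an Abelian field. They form a gauge
invariant functional of the external gluon field, and so obey the simple Ward
identity
\begin{equation}
K_1^\lambda\,\Gamma_{\lambda\mu\nu}(K_1,K_2,-K_1-K_2)\propto
\Pi_{\mu\nu}(K_1+K_2)-\Pi_{\mu\nu}(K_2).
\end{equation}
For $K_1$ and $K_2$ in the forward light cone, the coefficient of $\ln(T)$ on
the right-hand side is not a polynomial in the momenta. Hence this part of the
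3-gluon function has a $\ln(T)$ term which is not proportional to the bare
vertex.

We have not calculated the terms of the gluon functions with the color factors
$C_A^2$ and $C_An_f$. These factors are independent of $C_Fn_f$, so that such
terms cannot restore the one-loop rule for a general number of colors, in any
covariant gauge. Our results refer to a fixed order of perturbation theory,
which requires resummation when the momenta are of order $gT$ or approach the
light cone. Within this framework, the one-loop $\ln(T)$ contributions can be
absorbed in the normalization of the fields and in a running coupling
$\bar g(T)$ \cite{BF}. At two loops this remains true for the first term in
(\ref{main}), but the other two terms cannot be removed by any choice of the
renormalization scale.

\end{document}
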